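# Halo-Independent Microlensing Limits on Baryonic Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Microlensing limits on compact halo objects (MACHOs) are normally derived for a chosen halo model. We obtain lower bounds on the signal towards the LMC which hold for every steady axisymmetric lens population in a spherical or separable oblate potential. The density profile, flattening, rotation and velocity anisotropy are arbitrary. The bound on the optical depth is attained, that on the event rate is within 15% of the best possible, and a third bound controls the durations. We apply the last to the 20-year OGLE survey, with an exposure inferred from its published yields. Objects of $0.05-1\,M_\odot$ on orbits inclined by more than $35^\circ$ then provide less than 15% of the dark matter between 9 and 20 kpc if the observed events are stellar. They provide less than 59% whatever the origin of the events.

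## 1. Introduction

Cosmological nucleosynthesis leaves room for dark baryons, and Carr (2000) reviewed the forms which they could take in galactic halos. The LMC data then suggested a halo fraction $f\approx0.2$ in objects of about $0.5\,M_\odot$ (Alcock et al. 2000). He stressed that the mass depended on the halo model. Indeed, a falling rotation curve permitted a halo made entirely of brown dwarfs (Honma & Kan-ya 1998).

The data have since improved greatly. OGLE finds 13 events in 20 years, with optical depth $\tau=(1.21\pm0.37)\times10^{-8}$ and rate $\Gamma=(0.74\pm0.25)\times10^{-7}\,{\rm yr}^{-1}$ (Mróz et al. 2024b). For a spherical Maxwellian halo this gives $f<0.0055$ at $1\,M_\odot$ if all the events are stellar (Mróz et al. 2024a).

However, the model dependence remains in dispute (Hawkins & García-Bellido 2025, Mróz et al. 2025). It has been explored by varying the profile, velocities and shape (Green 2025, García-Bellido & Hawkins 2026, Tamta et al. 2026). Morales-Zapien et al. (2026) weaken the corresponding OGLE limit by up to a factor of 3.4, but point out that their models do not supply a lower envelope for the rate. No list of examples can show how far a MACHO halo could hide.

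This paper derives such an envelope. We regard the halo as a superposition of orbits, following Schwarzschild (1979), and bound the signal from each orbit separately. A sufficiently inclined orbit must cross the latitude of the line of sight, and gravity prevents it from moving slowly for long.

The closest earlier arguments seek the least mass which can produce a given optical depth (Nakamura et al. 1996, Kuijken 1997, Binney et al. 2000), or vary the anisotropy to minimize the inferred lens mass (Gyuk et al. 1998). We need the greatest mass compatible with a given signal. To our knowledge this has not previously been bounded for a general equilibrium.

## 2. Equilibrium Halos

*Assumptions.* Let $r$ and $\beta$ be Galactocentric radius and latitude. We take the potential to have the separable form (Eddington 1915)

$$\Phi=\Phi_0(r)+V(\beta)/r^2 ,\tag{1}$$

where $V$ is even, vanishes in the plane and does not decrease with $|\beta|$. The spherical case is $V=0$. Of the circular speed $v_c=(r\Phi_0')^{1/2}$ we require only

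$$v_0\equiv200\ {\rm km\,s^{-1}}\le v_c\le v_1\equiv240\ {\rm km\,s^{-1}}\qquad(8.1\le r/{\rm kpc}\le20).\tag{2}$$

This accommodates the measurements of Jiao et al. (2023), including their Keplerian decline.

The integrals of motion are $E$, $L_z$ and $\Lambda=(L^2+2V)^{1/2}$. Following Jeans' theorem (Binney & Tremaine 2008), we take the lens distribution function to be an arbitrary non-negative function of these. It may differ for each lens mass $m=\mu M_\odot$.

*Orbit Families.* All the observables are linear in the distribution function, so it suffices to consider one family with fixed $(E,\Lambda,L_z)$. Writing $v_t\equiv\Lambda/r$, we have

$$v_r^2=2(E-\Phi_0)-v_t^2,\qquad \eta^2\equiv\frac{v_\beta^2}{v_t^2}=1-\frac{L_z^2\sec^2\beta+2V}{\Lambda^2}.\tag{3}$$

Thus $\eta\le1$, and $\eta$ decreases with $|\beta|$. On changing variables from the momenta to the integrals, the Liouville measure of the family becomes proportional to $dr\,d\beta/(|v_r|\eta)$, uniformly in azimuth. Radius and latitude are therefore independent. At each point there are four equally populated *streams*, with velocity components $\pm v_r$ and $\pm v_\beta$. Circular, radial and polar orbits are included as limits.

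Let $\beta_m$ be the greatest latitude reached. Let $\vartheta=|L_z|\sec\beta_m/\Lambda$, which is the ratio of the least to the greatest angular momentum along the orbit. Since $V(\beta)\le V(\beta_m)$, eqn (3) gives

$$\eta^2\ge\vartheta^2(1-\cos^2\beta_m/\cos^2\beta),$$

and hence $\int_{-\beta_m}^{\beta_m}d\beta/\eta\le\pi/\vartheta$. If the family has mass $dM$ in $dr$, its density at $|\beta|<\beta_m$ therefore satisfies

$$\rho\ge\frac{1}{2\pi^2r^2\eta\cos\beta}\,\frac{d{\cal M}}{dr},\qquad d{\cal M}\equiv\vartheta\,dM .\tag{4}$$

In a spherical potential $\vartheta=1$ and eqn (4) is an equality. In general $\vartheta^2\ge1-2V(\pi/2)/\Lambda^2$. For example, a potential difference of $0.1v_c^2$ between pole and plane leaves $\vartheta\ge0.89$ for $\Lambda=rv_c$, although nearly radial orbits may lose more.

We call a family *inclined* if $\eta\ge1/4$ at latitude $32.1^\circ$. In a spherical potential this includes all inclinations above $35^\circ$. From now on $\cal M$ counts inclined families only.

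We will use the variable $d\lambda=dt/r=dr/(r|v_r|)$. Within a family $d{\cal M}/r\propto d\lambda$, and on the outward leg

$$dv_r/d\lambda=v_t^2-v_c^2 .\tag{5}$$

We put $r_1=9$ kpc and $r_2=20$ kpc. We denote by $r_*$ the smaller of $r_2$ and the apocentre, and by $v_*$ the radial speed there.

*The Line of Sight.* We adopt $R_0=8.2$ kpc and place the sources at $(l,b)=(280.5^\circ,-32.9^\circ)$ and distance $D=50$ kpc. At distance $s$ from the Sun,

$$r^2=p^2+y^2,\quad y=s-1.255\ {\rm kpc},\quad p=8.103\ {\rm kpc},\quad \sin\beta=(s/r)\sin b .$$

We use only the segment with $y>0$ and $r\le r_2$, on which $|\beta|<32.1^\circ$. The Einstein radius is $R_E=(4Gm/c^2)^{1/2}\zeta$, where $\zeta^2=s(1-s/D)$. Define

$$\alpha=\frac pr,\qquad\gamma=\frac{R_0|\sin l|\cos b}{p\cos\beta},\qquad a=\frac{\zeta}{y\cos\beta},\qquad q=a\zeta .\tag{6}$$

With $C=0.2\ {\rm kpc}^{-1/2}$ and $r_a=8.289$ kpc (the radius at $s=3$ kpc), we also need

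$$A(r)=\int_p^r a\alpha\,\frac{dr}{r},\qquad B(r)=C\sqrt{2\ln(r/r_1)},\qquad Z(r)=\frac{\zeta}{\alpha\sqrt{2\ln(r/r_a)}} .$$

These functions are purely geometrical. They are tabulated below, with lengths in kpc and $A$ evaluated by Simpson's rule.

| $s$ | $r$ | $q$ | $a\gamma r$ | $A$ | $B$ | $Z$ |
|---|---|---|---|---|---|---|
| 3 | 8.29 | 1.648 | 6.93 | 0.037 | – | – |
| 5.17 | 9.00 | 1.246 | 4.58 | 0.092 | 0 | 5.90 |
| 7 | 9.93 | 1.134 | 4.15 | 0.136 | 0.089 | 5.00 |
| 9 | 11.21 | 1.059 | 4.06 | 0.175 | 0.133 | 4.84 |
| 11 | 12.67 | 0.998 | 4.09 | 0.205 | 0.165 | 4.97 |
| 13 | 14.27 | 0.943 | 4.17 | 0.228 | 0.192 | 5.24 |
| 15 | 15.96 | 0.888 | 4.25 | 0.246 | 0.214 | 5.58 |
| 17 | 17.71 | 0.835 | 4.32 | 0.259 | 0.233 | 5.94 |
| 19.54 | 20.00 | 0.768 | 4.39 | 0.271 | 0.253 | 6.42 |

The function $a\gamma r$ diverges as $y\to0$ and has a single minimum, 4.055, near $s=9.2$. Both $A$ and $B$ increase, and each entry for $A$ from $r_1$ onwards exceeds the next entry for $B$. Hence

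$$a\gamma\ge Cr_2/r\quad(p<r\le r_2),\qquad A\ge B\quad(r_1\le r\le r_2).\tag{7}$$

Also $q$ decreases, $\zeta/\alpha$ increases, $\zeta/\gamma\le3.501$, and $Z\le6.42$ for $r_1\le r\le r_2$.

*Transverse Speeds.* Let $\mathbf w$ be the lens velocity across the moving line of sight, so that $t_E=R_E/w$. Let $\mathbf e_1$ point along the sky projection of the radial direction, this projection having length $\alpha$. Let $\mathbf e_2$ be normal to the plane containing the line of sight and the Galactic centre. Its vertical component has magnitude $\gamma\cos\beta$, so $|\mathbf e_2\cdot\mathbf e_\beta|=\gamma$.

Reversing $v_r$ changes $\mathbf w$ by $2\alpha|v_r|$ along $\mathbf e_1$. Reversing $v_\beta$ changes its $\mathbf e_2$ component by $2\gamma\eta v_t$. Now project each stream onto the unit vector $\pm\mathbf e_1\cos\phi\pm\mathbf e_2\sin\phi$, with the signs chosen to match, and average. The cross terms cancel, as do the contributions from rotation and from the motions of the Sun and LMC. This leaves

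$$\langle w\rangle\ge\alpha|v_r|\cos\phi+\gamma\eta v_t\sin\phi\qquad(0\le\phi\le\pi/2).\tag{8}$$

The triangle inequality also shows that the streams can be grouped into two pairs, each with mean speed at least

$$\sigma=\max(\alpha|v_r|,\ \gamma\eta v_t).\tag{9}$$

## 3. Lower Bounds on the Microlensing Signal

We measure the lens population by

$$I=\int_{r_1}^{r_2}\frac{d{\cal M}}r,\qquad J=\int_{r_1}^{r_2}q\,\frac{d{\cal M}}r .$$

For a spectrum of lens masses, each bound below is simply summed over $m$.

*Optical Depth.* We have $\tau=(4\pi G/c^2)\int\rho\,\zeta^2ds$ and $ds=r\,dr/y$. Eqn (4) with $\eta\le1$ therefore gives

$$\boxed{\ \tau\ge\frac{2G}{\pi c^2}\,J\ }\tag{10}$$

Equality holds for polar orbits confined to the shell in a spherical potential. Any radial profile can be built from circular polar orbits, so the weight $q$ cannot be increased at any radius.

*Event Rate.* We will show that

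$$\boxed{\ \Gamma\ge\frac{2Cv_0}{\pi^2}\left(\frac{G}{mc^2}\right)^{1/2}I=3.4\times10^{-7}\,\mu^{-1/2}\left(\frac{I}{6\times10^9M_\odot\,{\rm kpc}^{-1}}\right){\rm yr}^{-1}\ }\tag{11}$$

The rate is $\Gamma=\int2R_E(\rho/m)\langle w\rangle\,ds$ (Griest 1991). By eqns (4) and (8) and $\eta\le1$, it is enough to find for each orbit an angle $\phi$ such that

$$K\equiv\int a\,(\alpha|v_r|\cos\phi+\gamma v_t\sin\phi)\,d\lambda\ \ge\ Cv_0\lambda_s .\tag{12}$$

The integral covers the outward leg within $p<r<r_*$, and $\lambda_s$ is the part of $\int d\lambda$ with $r>r_1$. We may assume $r_*>r_1$.

If $\Lambda\ge r_2v_0$, take $\phi=\pi/2$. Eqn (7) gives $a\gamma v_t\ge Cr_2\Lambda/r^2\ge Cv_0$ everywhere, which proves eqn (12).

Otherwise take $\sin\phi=\Lambda/(r_2v_0)$. Eqn (7) then gives

$$K\ge\cos\phi\int a\alpha\,\frac{dr}r+\frac C{v_0}\int v_t^2\,d\lambda .\tag{13}$$

Suppose first that the pericentre is at least $p$. Integrating eqn (5) from pericentre gives $\int v_t^2d\lambda=v_*+\int v_c^2d\lambda\ge v_0^2\lambda_s$, and eqn (12) follows.

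If the pericentre is less than $p$, the first integral in eqn (13) is $A(r_*)$. The second is at least $v_0^2\lambda_s-\delta$, where

$$\delta=\int_{r_c}^{r_*}(v_0^2-v_t^2)\,d\lambda,\qquad r_c=\max(r_1,\Lambda/v_0),$$

and $\delta=0$ if $r_c\ge r_*$. Put $\Psi(r)=\int_r^{r_*}(v_0^2-v_t^2)\,dr/r$. Eqns (2) and (5) imply $v_r^2\ge2\Psi$, and we also have $v_t\ge\Lambda/r_2=v_0\sin\phi$. Therefore

$$\delta=\int_0^{\Psi(r_c)}\frac{d\Psi}{|v_r|}\le\sqrt{2\Psi(r_c)}\le v_0\cos\phi\,\sqrt{2\ln(r_*/r_1)} .$$

It follows that $K\ge Cv_0\lambda_s+[A(r_*)-B(r_*)]\cos\phi$. Eqn (7) completes the proof.

The constant is nearly optimal. Consider circular polar orbits just inside $r_2$, in a spherical potential with $v_c=v_0$. The line of sight moves there at less than $50\ {\rm km\,s^{-1}}$, given the LMC motion of Kallivayalil et al. (2013). Hence $\langle w\rangle\le(v_0^2+50^2)^{1/2}=1.031v_0$. Since $a(r_2)=0.2226\ {\rm kpc}^{-1/2}$, eqn (11) would be false with $C=0.23\ {\rm kpc}^{-1/2}$.

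*Durations.* A survey misses very long events, so we must also show that the optical depth cannot all be hidden in these. Set $t_c=0.5$ yr and $t_b=5$ yr, and define the capped optical depth

$$\tau_c=\int_{t_E\le t_b}\min(1,t_c/t_E)\,d\tau ,$$

counting only lenses with $s\ge3$ kpc. We will show that, for $\mu\le2$,

$$\boxed{\ \tau_c\ge\kappa(\mu)\,\frac{G}{\pi c^2}\,J,\qquad\kappa=1-\frac{0.34\,\mu^{1/2}}{1-0.163\,\mu}\ }\tag{14}$$

Let $w_c=R_E/t_c$, $w_b=R_E/t_b$ and $\Delta=(w_c-w_b)/2$. A stream enters $\tau_c$ with weight $h=\min(1,w/w_c)$ if $w\ge w_b$, and with zero weight otherwise.

Take one of the pairs in eqn (9), with $\sigma>w_b$. If both speeds exceed $w_b$, the weights sum to at least $\min(1,2\sigma/w_c)$. If one does not, the other is at least $2\sigma-w_b$. In either case the sum is at least $S[(\sigma-w_b)/\Delta]$, where $S$ clips its argument to the interval $[0,1]$. Using $1/4\le\eta\le1$, we obtain

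$$\frac{2\langle h\rangle}{\eta}\ge Y\equiv\max\left\{S\!\left[\frac{\alpha|v_r|-w_b}{\Delta}\right],\ S\!\left[\frac{\gamma v_t-4w_b}{\Delta}\right]\right\}.\tag{15}$$

By eqn (4), it remains to prove $\int qY\,d\lambda\ge\kappa\int q\,d\lambda$ over $r_a<r<r_*$ for every orbit with $r_*\ge r_1$.

For $0\le\xi\le1$, call a point on the orbit *slow* if both

$$\alpha|v_r|<w_b+\xi\Delta\qquad{\rm and}\qquad\gamma v_t<4w_b+\xi\Delta .$$

Then $Y$ is the fraction of values of $\xi$ for which the point is not slow. Numerically, $w_b+\xi\Delta=13.53\,\zeta\mu^{1/2}(0.2+0.9\xi)\ {\rm km\,s^{-1}}$.

Fix $\xi$. If there are no slow points, nothing is lost. Otherwise let $r_s$ be the infimum of their radii. From $r_s$ outwards,

$$v_t\le xv_0,\qquad x=13.53\times1.7\times3.501\,\mu^{1/2}/200=0.403\,\mu^{1/2}<0.6 .$$

The orbit must extend inwards to $r_a$. For with $\varrho=r_*/r\le2.413$, we have $v_r^2\ge v_0^2[2\ln\varrho-x^2(\varrho^2-1)]$, which is positive for $\varrho>1$.

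Let $U$ be the value of $(w_b+\xi\Delta)/\alpha$ at $r_*$. Since $\zeta/\alpha$ increases, $|v_r(r_s)|\le U$. Eqn (5) then limits the interval spent outside $r_s$:

$$\int_{r_s}^{r_*}d\lambda\le\frac{U-v_*}{v_0^2(1-x^2)} .$$

On the other hand, $v_r^2\le v_*^2+2v_1^2\ln(r_*/r)$. With $P=v_1\sqrt{2\ln(r_*/r_a)}$, this gives

$$\int_{r_a}^{r_*}d\lambda\ge\frac{(v_*^2+P^2)^{1/2}-v_*}{v_1^2}\ge\frac{P-v_*}{v_1^2}.$$

Now define

$$\epsilon(\xi)=\frac{v_1^2\,U}{v_0^2(1-x^2)P}\le\frac{0.522\,\mu^{1/2}(0.2+0.9\xi)}{1-0.163\,\mu},$$

where we have used $Z\le6.42$. If $\epsilon<1$, then $v_*\le U<P$, so $(U-v_*)/(P-v_*)\le U/P$. The region outside $r_s$ thus holds at most a fraction $\epsilon$ of $\int d\lambda$. As $q$ decreases outwards, it also holds at most that fraction of $\int q\,d\lambda$. This is trivially true for $\epsilon\ge1$ too. Averaging $1-\epsilon$ over $\xi$ gives eqn (14).

## 4. Limits on Baryonic Candidates

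*The OGLE Exposure.* The results above do not depend on any survey. To apply them we need the effective exposure ${\cal E}(t_E)$, the product of source number, observing time and efficiency. We adopt

$${\cal E}\ge3\times10^8\,\min(1,t_E/t_c)\ \text{star-yr}\qquad(2.5\ {\rm d}\le t_E\le5\ {\rm yr}).\tag{16}$$

This is an input, inferred as follows from the published yields rather than read from the efficiency tables.

The OGLE Galactic halo has $\tau=4.4\times10^{-7}$ and a mean duration of $62\mu^{1/2}$ d. It supplies about 70% of the 554, 258, 99 and 27 events predicted for $\mu=1$, 10, 100 and 1000 (Mróz et al. 2024a,b). Dividing by the rate $2\tau/(\pi\bar t_E)$ gives mean exposures of 2.4, 3.5, 4.2 and $3.6\times10^8$ star-yr at mean durations of 62, 196, 620 and 1960 d. All exceed eqn (16).

At short durations we use the fact that the yield is proportional to the mean of ${\cal E}/t_E$. It remains above its $10\,M_\odot$ value down to $1.8\times10^{-4}M_\odot$, where events last about a day.

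Bound lenses have $w<700\ {\rm km\,s^{-1}}$ on our segment, so those counted in $\tau_c$ have $t_E>11.8\mu^{1/2}$ d. This lies within the range of eqn (16) for $\mu\ge0.05$.

*Statistics.* Consider the sum

$$X=\frac\pi2\sum\frac{\min(t_E,t_c)}{{\cal E}(t_E)}$$

over detected events in that range. Its mean is at least $\tau_c$, and no term exceeds $x_0=2.62\times10^{-9}$. The expected number of MACHO detections is therefore at least

$$N\equiv\frac{\kappa GJ}{\pi c^2x_0}=34.9\,\kappa\left(\frac{J}{6\times10^9M_\odot\,{\rm kpc}^{-1}}\right).\tag{17}$$

Known stars can account for all 13 events (Mróz et al. 2024a). If they do, Poisson statistics give $N<3.0$ at 95% confidence.

One can also avoid any assumption about the origin of the events. The observed $X$ is at most the OGLE estimate of $\tau$, which is $nx_0$ with $n=4.62$. For $z>0$, the concavity of $1-e^{-u}$ gives $\langle e^{-zX/x_0}\rangle\le\exp[-N(1-e^{-z})]$. Markov's inequality with $e^z=N/n$ yields the usual Chernoff bound

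$${\rm Prob}(X\le nx_0)\le e^{n-N}(N/n)^n .$$

This requires $N<12.1$ at 95% confidence.

*Halo Fractions.* Let $J_h$ be the integral $\int q\,dM/r$ over all the dark matter in the shell, and put $F=J/J_h$. Only this one integral of the halo is needed to express eqn (17) as a fraction.

An $r^{-2}$ halo with the OGLE local density, $0.0088\,M_\odot\,{\rm pc}^{-3}$, has $J_h=5.8\times10^9M_\odot\,{\rm kpc}^{-1}$. The declining-curve Einasto fit of Jiao et al. (2023), with $\rho_0=0.01992\,M_\odot\,{\rm pc}^{-3}$, scale 11.41 kpc and index 0.43, has $7.4\times10^9M_\odot\,{\rm kpc}^{-1}$. The decline in that model therefore strengthens our limits. The values below are for $6\times10^9M_\odot\,{\rm kpc}^{-1}$ and scale as $J_h^{-1}$.

| $m/M_\odot$ | $\kappa$ | Limit on $F$, events stellar | Limit on $F$, any origin |
|---|---|---|---|
| 0.05 | 0.92 | 0.10 | 0.38 |
| 0.1 | 0.89 | 0.10 | 0.39 |
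| 0.5 | 0.74 | 0.12 | 0.47 |
| 1 | 0.59 | 0.15 | 0.59 |
| 2 | 0.29 | 0.30 | none |

Since $\kappa$ decreases with mass, the $1\,M_\odot$ row bounds the total contribution of any mass function within $0.05-1\,M_\odot$. Since $q/r\ge0.0384\ {\rm kpc}^{-1}$, there is also a limit which needs no halo normalization. If the events are stellar, such objects have ${\cal M}<2.3\times10^{10}M_\odot$ between 9 and 20 kpc.

*Flattened Halos.* Some cut in inclination is unavoidable, because circular orbits near $r_2$ with inclination below $32^\circ$ never meet the line of sight. In a spherical potential, however, the inclined fraction $\chi$ is fixed by the density alone.

A family of inclination $i$ is distributed in $\sin\beta$ as $[\pi(\cos^2\beta-\cos^2i)^{1/2}]^{-1}$. If $\Pi$ is the overall distribution of $\sin\beta$ at radius $r$, Abel inversion gives

$$\chi=2\int_{i_0}^{\pi/2}\frac{\Pi\,\sin\beta\cos\beta\,d\beta}{(\cos^2i_0-\cos^2\beta)^{1/2}},\qquad i_0=35^\circ .\tag{18}$$

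A round halo has $\chi=\cos i_0=0.82$, whatever its velocities. Spheroidal $r^{-2}$ halos with axis ratios 0.75 and 0.6 have $\chi=0.71$ and 0.61. For a uniform MACHO fraction, $F\ge f\chi$.

*Brown Dwarfs and Red Dwarfs.* For a round halo and masses of $0.05-0.1\,M_\odot$, we obtain $f<0.12$ if the events are stellar and $f<0.48$ in any case. No choice of anisotropy or outer rotation curve can restore a full halo of these objects.

*White Dwarfs.* At $0.5\,M_\odot$ the corresponding limits are $f<0.15$ and $f<0.58$. If the OGLE events are stellar, the old value $f=0.2$ is therefore excluded for every round equilibrium halo with this $J_h$.

*Black Holes.* The same limits apply to primordial black holes. At $1\,M_\odot$ they are $f<0.18$ and $f<0.72$ for a round halo. Eqn (11) holds for heavier objects too, but our control of the durations stops at $2\,M_\odot$ and we claim no observational limit beyond that.

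## 5. Conclusions

1) Dynamical equilibrium forces a minimum microlensing signal. Eqns (10), (11) and (14) give this for every distribution function in the potentials (1), using only the rotation curve between 8 and 20 kpc. The first bound is optimal and the second is within 15% of optimal.

2) Given the exposure (16), objects of $0.05-1\,M_\odot$ on inclined orbits provide less than 15% of the dark matter between 9 and 20 kpc if the OGLE events are stellar. A round halo made entirely of such objects is excluded even if every event is attributed to it.

3) These numbers are much weaker than those which OGLE obtains for its own halo. The advance is that they hold for the whole class of equilibria at once. We have not shown that eqn (14) is optimal, and the tabulated efficiencies may give tighter limits than eqn (16).

4) We have treated the LMC as a single line of sight and the lenses as independent point masses. The argument does not cover triaxial or tilted halos, non-separable or time-dependent potentials, compact clusters, or lenses confined to low inclinations. If eqn (16) holds, a dominant population in this mass range must rely on one of these possibilities, or on orbits with small $\vartheta$.
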